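\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\bth}{\theta_*}
\newcommand{\btheta}{\overline{\theta}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{alg}{Algorithm}

\begin{document}
\pagestyle{plain}
\title{A Short Proof of the Campbell--Wehlau Criterion for Permutation Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The invariants of a permutation group can fail to be Cohen-Macaulay in finitely many characteristics. Campbell and Wehlau showed that these characteristics are the prime divisors of an integer which can be found by linear algebra over $\ZZ$. We give a short proof of their theorem, including the correctness of their algorithm and their discriminant formula for subgroups of complex reflection groups. The key step is a substitution which makes a matrix of conjugates triangular. Gauss's lemma and Cramer's rule then give a test for a module basis which is the same in every characteristic.
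\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

For a commutative ring $R$ write $R[V]=R[x_1,\dots,x_n]$. Let $G$ be a group of permutations of the variables. Choose a Young subgroup $\Sigma=S_{n_1}\times\dots\times S_{n_r}$ of $S_n$ containing $G$, and put $\ell=[\Sigma:G]$. If $k$ is a field then $k[V]^\Sigma$ is a polynomial ring, and $k[V]^G$ is \emph{Cohen-Macaulay} precisely when it is a free $k[V]^\Sigma$-module. In that case we call a homogeneous basis a set of \emph{secondaries}.

Hochster and Eagon \cite{HE} proved that $k[V]^G$ is Cohen-Macaulay whenever $|G|$ is invertible in $k$. Blum-Smith and Marques \cite{BM} proved that it is Cohen-Macaulay for every $k$ exactly when $G$ is generated by transpositions, double transpositions and $3$-cycles. For an arbitrary $G$, Campbell and Wehlau \cite{CW} determined the primes $p$ for which $\FF_p[V]^G$ is Cohen-Macaulay. They used the determinant of the matrix $M(\bth)$ formed by the conjugates of a set of secondaries $\bth$, and they identified this determinant, up to a scalar, with a product of linear forms $\Delta(G)$. Their algorithm builds on the evaluation method of Borie and Thi\'ery \cite{BT}. They also report an observation of Blum-Smith that the existence of their universal secondaries follows from work of Almuhaimeed \cite{A}.

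The proof in \cite{CW} has four separate parts. The test for a prime uses Hilbert series and Galois descent. The existence of universal secondaries uses localization at the bad primes. The discriminant formula uses a count of reflections together with Stanley's formula \cite{St} for the sum of the degrees of the secondaries. The algorithm is justified by computing covolumes of lattices. We derive all four parts from one statement, Theorem~\ref{basis}: over any field, $\ell$ invariants $\bth$ form a basis if and only if $\det M(\bth)$ is a non-zero scalar multiple of $\Delta(G)$.

A statement of this kind is already known. For homogeneous elements it is the case of a permutation module in the Jacobian criterion of Broer and Chuai \cite{BC}, which extends a theorem of Gutkin \cite{Gu} on complex reflection groups. Broer and Chuai work with reflexive modules, primes of height one and an invariant of Hilbert series. We use none of these results. Our contribution is the direct proof in Lemma~\ref{upper} that the determinant \emph{divides} $\Delta(G)$, and the short deduction of the theorem of Campbell and Wehlau from the resulting test.

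The ingredients are classical. The generic linear form in Lemma~\ref{upper} is the fundamental form of Kronecker and Hilbert \cite{Hi}. The substitution made there is modelled on Newton interpolation and on Tate's argument in \cite[Ch.~IV, \S1, Prop.~3]{Se}. The opposite divisibility, Lemma~\ref{lower}, is a version of the standard argument found in \cite[\S8]{CW}. Cramer's rule is used as in Saito's criterion \cite{Sa}.

Section~\ref{summary} states the theorem and Section~\ref{prelim} lists the facts we assume. Section~\ref{disc} defines $\Delta(G)$, and Section~\ref{divides} proves the test for a basis. We apply the test to a single prime in Section~\ref{good} and to all primes at once in Section~\ref{algorithm}. Section~\ref{conclusion} assembles the proof.

\section{Summary of the Main Results}\label{summary}

Let $\gamma_1=1,\gamma_2,\dots,\gamma_\ell$ represent the left cosets of $G$ in $\Sigma$. For a sequence $f_*=(f_1,\dots,f_\ell)$ of $G$-invariants put
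$$M(f_*)=[\gamma_if_j]_{1\leq i,j\leq \ell}\ .$$
By a set of \emph{integral secondaries} we mean a set of secondaries $\bth$ for $\QQ[V]^G$ lying in $\ZZ[V]^G$. Its \emph{deficiency} $\mho(\bth)$ is the greatest common divisor of the coefficients of $\det M(\bth)$. A bar denotes reduction modulo a prime $p$.

The following theorem comprises the results listed in \cite[\S2]{CW}.

\begin{thm}[Campbell and Wehlau]\label{main}
In parts (1)--(4), $G$ is a subgroup of a Young subgroup $\Sigma$ of $S_n$.
\begin{enumerate}
\item For any integral secondaries $\bth$, we have $\FF_p[V]^G=\bigoplus_{j}\FF_p[V]^\Sigma\,\btheta_j$ if and only if $p\nmid\mho(\bth)$.
\item For any integral secondaries $\bth$, we have $\det M(\bth)=\pm\mho(\bth)\Delta(G)$. Hence
$$\mho(\bth)=\left|\frac{\det M(\bth)|_z}{\Delta(G)|_z}\right|$$
for every $z\in\ZZ^n$ with trivial stabilizer in $\Sigma$.
\item The algorithm of Section~\ref{algorithm} constructs integral secondaries $\bth$ such that $\mho(\bth)$ divides $\mho(\eta_*)$ for all integral secondaries $\eta_*$.
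\item For these $\bth$, the ring $\FF_p[V]^G$ is Cohen-Macaulay if and only if $p\nmid\mho(\bth)$. Thus $\bth$ is \emph{universal}: it reduces to a set of secondaries whenever $\FF_p[V]^G$ is Cohen-Macaulay.
\item Let $G$ be a subgroup of a finite complex reflection group $\Sigma$ defined over a number field $K$, and let $\bth$ be a set of secondaries for $K[V]^G$ over $K[V]^\Sigma$. Then $\det M(\bth)$ is a non-zero scalar multiple of $\Delta(G)$, and $\Delta(G)$ is a semi-invariant of $\Sigma$.
\end{enumerate}
\end{thm}

\section{Preliminaries}\label{prelim}

In Sections~\ref{disc} and~\ref{divides} we treat two cases together.
\begin{itemize}
\item[(P)] $\Sigma$ is a Young subgroup of $S_n$ and $k$ is any field.
\item[(C)] $k=K$ is a number field and $\Sigma\leq\GL(n,K)$ is a finite reflection group.
\end{itemize}
Parts (1)--(4) of Theorem~\ref{main} need only case (P).

We assume three standard facts, for which see \cite[Ch.~3]{DK}.
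\begin{enumerate}
\item[(a)] The ring $k[V]^G$ is Cohen-Macaulay if and only if it has a homogeneous basis over $k[V]^\Sigma$. Every basis has $\ell$ elements.
\item[(b)] In characteristic zero such a basis exists \cite{HE}. Clearing denominators, we see that in case (P) integral secondaries exist.
\item[(c)] In case (P), the orbit sums of monomials form a basis of $R[V]^G$ over any commutative ring $R$. So each homogeneous element of $\FF_p[V]^G$ is the reduction of a homogeneous element of $\ZZ[V]^G$.
\end{enumerate}
We also use Gauss's lemma. The \emph{content} of a polynomial over a unique factorization domain is the greatest common divisor of its coefficients, and the content of a product is the product of the contents, up to a unit.

Row $i$ of $M(f_*)$ depends only on the coset $\gamma_iG$. Applying $\sigma\in\Sigma$ to its entries gives the row of the coset $\sigma\gamma_iG$. Therefore
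\begin{equation}\label{sign}
\sigma\cdot\det M(f_*)=\pm\det M(f_*),
\end{equation}
where the sign is that of $\sigma$ as a permutation of $\Sigma/G$ and does not depend on $f_*$.

\section{The $G$-discriminant}\label{disc}

Let $V^*$ be the space of linear forms in $k[V]$. An element $\rho\in\Sigma$ is a \emph{reflection} if $(\rho-1)V^*$ is a line. This line is spanned by a form $L_\rho=L_P$ whose zero set is the hyperplane $P$ fixed by $\rho$. The identity and the reflections fixing $P$ form a cyclic group $C_P$.

In case (P) the reflections are the transpositions in $\Sigma$, whatever the characteristic, because the fixed space of a permutation has dimension equal to its number of cycles. For the transposition $(s\ s')$ with $s<s'$ we take $L_P=x_s-x_{s'}$.

\begin{defn}
The \emph{$G$-discriminant} is
$$\Delta(G)=\prod_{1\leq i<j\leq\ell}\ \ \prod_{\substack{\rho\,\in\,\gamma_jG\gamma_i^{-1}\\ \rho\text{ a reflection}}}L_\rho\ .$$
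\end{defn}

The inner product runs over the reflections which carry $\gamma_iG$ to $\gamma_jG$. Fix $P$ and put $c=|C_P|$. Given two distinct cosets in a $C_P$-orbit of size $a$, exactly $c/a$ elements of $C_P$ carry the first to the second, and all of these are reflections. So the exponent of $L_P$ in $\Delta(G)$ is
\begin{equation}\label{exponent}
e(G,P)=\sum \frac{c}{a}\binom{a}{2}\,,
\end{equation}
with one term for each orbit of $C_P$ on $\Sigma/G$, where $a$ is the size of the orbit. This is the exponent by which $\Delta(G)$ is defined in \cite[\S7]{CW}, so the two definitions agree.

In case (P), the polynomial $\Delta(G)$ has integer coefficients and content $1$, and the same formula gives the $G$-discriminant over every field.

\section{$\Delta(G)$ and $\det M(\bth)$ divide each other}\label{divides}

\begin{lem}\label{lower}
For all $f_1,\dots,f_\ell\in k[V]^G$, the polynomial $\Delta(G)$ divides $\det M(f_*)$ in $k[V]$. In case (P) the same holds with $\ZZ$ in place of $k$.
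\end{lem}

\begin{proof}
The forms $L_P$ are pairwise non-associate primes. So it suffices to fix $L=L_P$ and show that $L^{e(G,P)}$ divides the determinant. Let $g$ generate $C_P$. The rows belonging to a $C_P$-orbit of size $a$ have the form $r,gr,\dots,g^{a-1}r$, where $g^ar=r$. By \eqref{exponent} it suffices to extract $\frac ca\binom a2$ factors $L$ by operations on these rows.

In case (P), $g$ is a transposition and $a\leq2$. If $a=2$, replace the row $gr$ by $gr-r$. Its entries vanish when the two transposed variables are set equal, so they are divisible by $L$.

In case (C), choose a basis of $V^*$ consisting of $L$ and $n-1$ forms fixed by $g$. Then $gL=\zeta L$ with $\zeta\in K$ of order $c$. Put $m=c/a$. Since $g^ar=r$, the entries of $r$ involve only the powers $1,L^m,L^{2m},\dots$ of $L$. For $1\leq q<a$ replace the row $g^qr$ by
$$(g-1)(g-\zeta^m)\cdots(g-\zeta^{(q-1)m})\,r\ .$$
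This change of rows is unitriangular, so it preserves the determinant. The displayed operator kills the terms involving $1,L^m,\dots,L^{(q-1)m}$ and rescales the others. Hence the new row is divisible by $L^{qm}$, and $\sum_{q<a}qm=m\binom a2$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{upper}
If $\theta_1,\dots,\theta_\ell$ generate $k[V]^G$ as a $k[V]^\Sigma$-module, then $\det M(\bth)$ divides $\Delta(G)$ in $k[V]$.
\end{lem}

\begin{proof}
Take new variables $t=(t_1,\dots,t_n)$ and $y=(y_1,\dots,y_{\ell-1})$, fixed by $\Sigma$. Put
$$u=t_1x_1+\dots+t_nx_n,\qquad F_j=\prod_{m<j}\ \prod_{g\in G}(gu-y_m)\quad(1\leq j\leq\ell).$$
As a polynomial in $t$ and $y$, each $F_j$ has coefficients in $k[V]^G$. Hence $F_j=\sum_s\theta_sb_{sj}$ with $b_{sj}\in k[V]^\Sigma[t,y]$. Applying $\gamma_i$ gives the matrix identity $[\gamma_iF_j]=M(\bth)\,[b_{sj}]$.

In this identity substitute $\gamma_mu$ for $y_m$, for every $m$. We obtain $N=M(\bth)B$, where $B$ has entries in $k[V][t]$ and
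$$N_{ij}=\prod_{m<j}\ \prod_{g\in G}(\gamma_igu-\gamma_mu)\ .$$
If $i<j$ then the factor with $m=i$ and $g=1$ is zero. So $N$ is triangular, and
\begin{equation}\label{product}
\det M(\bth)\,\det B=\prod_{m<j}\ \prod_{g\in G}(\gamma_jgu-\gamma_mu)\ ,
\end{equation}
the outer product being over all pairs $1\leq m<j\leq\ell$.

Regard both sides as polynomials in $t$ over $k[V]$. A factor on the right equals $(\rho-1)\gamma_mu$, where $\rho=\gamma_jg\gamma_m^{-1}\neq1$. Its coefficients are linear forms spanning the non-zero space $(\rho-1)V^*$. Its content is therefore $L_\rho$ if $\rho$ is a reflection, and $1$ otherwise. By Gauss's lemma the right side of \eqref{product} has content $\Delta(G)$. Since $\det M(\bth)$ does not involve $t$, it divides this content.
\end{proof}

\begin{thm}\label{basis}
Elements $\theta_1,\dots,\theta_\ell$ of $k[V]^G$ form a basis over $k[V]^\Sigma$ if and only if $\det M(\bth)\in k^\times\Delta(G)$.
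\end{thm}

\begin{proof}
The two lemmas show that the condition is necessary. Suppose that it holds, and let $f\in k[V]^G$. For $h_1,\dots,h_\ell\in k[V]^\Sigma$, the equation $f=\sum_jh_j\theta_j$ is equivalent to the system
$$\gamma_if=\sum_jh_j\,\gamma_i\theta_j\qquad(1\leq i\leq\ell).$$
By Cramer's rule this system has exactly one solution in the fraction field of $k[V]$, namely
$$h_j=\frac{\det M(\theta_1,\dots,\theta_{j-1},f,\theta_{j+1},\dots,\theta_\ell)}{\det M(\bth)}\ .$$
These $h_j$ are polynomials by Lemma~\ref{lower}, and they are $\Sigma$-invariant by \eqref{sign}.
\end{proof}

\begin{example}
Take $G=A_n$ and $\Sigma=S_n$ with $n\geq2$. The right side of \eqref{product} is $\prod_{\sigma\text{ odd}}(\sigma u-u)$. The transposition $(s\ s')$ contributes the factor $-(t_s-t_{s'})(x_s-x_{s'})$, and every other factor has content $1$. The content of the product is the classical $\prod_{s<s'}(x_s-x_{s'})$, in characteristic $2$ as in any other.
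\end{example}

\begin{remark}
In case (C), suppose that $\OK$ is a principal ideal domain, that the $\theta_j$ form a basis, and that $M(\bth)$ has entries in $\OK[V]$. Choose each $L_P$ in $\OK[V]$ with content $1$. Then $\Delta(G)$ has content $1$, so the scalar in Theorem~\ref{basis} is the content of $\det M(\bth)$. It can be found by evaluating at any point off the reflecting hyperplanes.
\end{remark}

\section{Good and Bad Primes}\label{good}

From now on $\Sigma$ is a Young subgroup. Let $\eta_*$ be any sequence of $\ell$ homogeneous elements of $\ZZ[V]^G$. By Lemma~\ref{lower},
$$\det M(\eta_*)=\delta(\eta_*)\,\Delta(G)$$
for a homogeneous polynomial $\delta(\eta_*)\in\ZZ[V]$, possibly zero.

\begin{prop}\label{test}\leavevmode
\begin{enumerate}
\item[(i)] The sequence $\eta_*$ is a set of integral secondaries if and only if $\delta(\eta_*)$ is a non-zero integer. In that case $\mho(\eta_*)=|\delta(\eta_*)|$.
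\item[(ii)] Its reduction is a set of secondaries for $\FF_p[V]^G$ if and only if $\delta(\eta_*)$ is an integer prime to $p$.
\item[(iii)] The ring $\FF_p[V]^G$ is Cohen-Macaulay if and only if $p\nmid\mho(\eta_*)$ for some integral secondaries $\eta_*$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), apply Theorem~\ref{basis} over $\QQ$ and recall that $\Delta(G)$ has content $1$. For (ii), apply it over $\FF_p$. A homogeneous integer polynomial reduces to a non-zero constant exactly when it is an integer prime to $p$.

If $\FF_p[V]^G$ is Cohen-Macaulay, then by (a) and (c) it has a basis which lifts to a homogeneous sequence $\eta_*$ in $\ZZ[V]^G$. By (ii) and (i), this is a set of integral secondaries with $p\nmid\mho(\eta_*)$. The converse in (iii) is immediate from (i) and (ii).
\end{proof}

\section{The Algorithm and Universal Secondaries}\label{algorithm}

Fix $z\in\ZZ^n$ with trivial stabilizer in $\Sigma$, for instance $z=(1,2,\dots,n)$. No transposition in $\Sigma$ fixes $z$, so $\Delta(G)|_z\neq0$. For $f\in\QQ[V]^G$ define
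$$\res f=\big((\gamma_1f)(z),\dots,(\gamma_\ell f)(z)\big)\in\QQ^\ell\ .$$
The columns of $M(f_*)|_z$ are the vectors $\res f_j$.

Let $U_d$ be the image under $\res$ of the rational invariants of degree at most $d$, with $U_{-1}=0$. Let $\Lambda_d$ be the image in $U_d/U_{d-1}$ of the homogeneous elements of $\ZZ[V]^G$ of degree $d$. The group $\Lambda_d$ is generated by the images of the finitely many orbit sums of degree $d$, and it spans $U_d/U_{d-1}$. So it is free, and each of its $\ZZ$-bases is a $\QQ$-basis of $U_d/U_{d-1}$.

\begin{alg}
Start with $\bth$ empty. For $d=0,1,2,\dots$ do the following.
\begin{enumerate}
\item[1.] Apply $\res$ to the orbit sums of degree $d$.
\item[2.] Find a $\ZZ$-basis of $\Lambda_d$, written as integer combinations of the images of these orbit sums (for instance by Hermite normal form).
\item[3.] Append the same combinations of orbit sums to $\bth$.
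\item[4.] If $U_d=\QQ^\ell$, stop and return $\bth$.
\end{enumerate}
\end{alg}

This is Algorithm~1 of \cite{CW}. There it is also assumed that some linear $\Sigma$-invariant is non-zero at $z$. Multiplying by that invariant shows that $U_d$ is then the image of degree $d$ alone, which is how it is defined in \cite{CW}. Degrees with $U_d=U_{d-1}$ contribute nothing and may be skipped.

\begin{thm}\label{correct}
The algorithm terminates. Its output $\bth$ is a set of integral secondaries, and $\mho(\bth)$ divides $\mho(\eta_*)$ for all integral secondaries $\eta_*$.
\end{thm}

\begin{proof}
Integral secondaries exist by (b). Let $\eta_*$ be any such set, listed by increasing degree. We have $\det M(\eta_*)|_z=\delta(\eta_*)\Delta(G)|_z\neq0$, so the vectors $\res\eta_j$ form a basis of $\QQ^\ell$. Since $\res(hf)=h(z)\res f$ for $h\in\QQ[V]^\Sigma$, those with $\deg\eta_j\leq d$ form a basis of $U_d$. Hence the algorithm stops, and $\bth$ and $\eta_*$ have the same number of elements in each degree, namely $\dim U_d/U_{d-1}$.

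If $\eta_j$ has degree $d$ then its image in $U_d/U_{d-1}$ lies in $\Lambda_d$. So $\res\eta_j$ is an integer combination of the $\res\theta_i$ with $\deg\theta_i=d$, plus a rational combination of the $\res\theta_i$ with $\deg\theta_i<d$. That is,
$$M(\eta_*)|_z=M(\bth)|_z\;T,$$
where $T$ is block triangular and its diagonal blocks are square integer matrices. Taking determinants and cancelling $\Delta(G)|_z$ gives
$$\delta(\eta_*)=\delta(\bth)|_z\,\det T,\qquad \det T\in\ZZ\ .$$
In particular $\delta(\bth)\neq0$. Because $\bth$ and $\eta_*$ have the same degrees, $\delta(\bth)$ has the same degree as $\delta(\eta_*)$, which is $0$. So $\delta(\bth)$ is a non-zero integer dividing $\delta(\eta_*)$, and Proposition~\ref{test}(i) completes the proof.
\end{proof}

\begin{cor}\label{universal}
Let $\bth$ be the output of the algorithm. Then $\FF_p[V]^G$ is Cohen-Macaulay if and only if $p\nmid\mho(\bth)$, and in that case $\FF_p[V]^G=\bigoplus_j\FF_p[V]^\Sigma\,\btheta_j$.
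\end{cor}

\begin{proof}
By Theorem~\ref{correct}, some $\mho(\eta_*)$ is prime to $p$ if and only if $\mho(\bth)$ is. Now apply Proposition~\ref{test}.
\end{proof}

\begin{example}
We run the algorithm on a group considered in \cite[\S9]{CW}. Let $\Sigma\leq S_6$ be generated by $\gamma_2=(1\,2)$, $\gamma_3=(3\,4)$ and $\gamma_4=(5\,6)$, and let $G$ be generated by their product. Then $\ell=4$ and
$$\Delta(G)=(x_1-x_2)^2(x_3-x_4)^2(x_5-x_6)^2 .$$
At $z=(1,0,1,0,1,0)$ this has the value $1$. Modulo $\ZZ[V]^\Sigma$, the integer invariants of degree at most $2$ are spanned over $\ZZ$ by
$$x_1x_3+x_2x_4,\qquad x_1x_5+x_2x_6,\qquad x_3x_5+x_4x_6\ .$$
Their images under $\res$ are $(1,0,0,1)$, $(1,0,1,0)$ and $(1,1,0,0)$. Together with $\res 1=(1,1,1,1)$ these have determinant $\pm2$. So $1$ and the three quadrics are universal secondaries of deficiency $2$, and $\FF_p[V]^G$ is Cohen-Macaulay exactly when $p\neq2$.
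\end{example}

\section{Conclusion}\label{conclusion}

All parts of Theorem~\ref{main} are now proved. Parts (1) and (2) follow from Proposition~\ref{test}(i) and (ii), part (3) is Theorem~\ref{correct}, and part (4) is Corollary~\ref{universal}. Part (5) is Theorem~\ref{basis} in case (C), with semi-invariance supplied by (b) and \eqref{sign}.

The simplification comes from Lemma~\ref{upper}. It bounds the determinant without any knowledge of the degrees of the secondaries, so no Hilbert series or count of reflections is needed. Since it holds in every characteristic, one identity serves as both the discriminant formula and the test for a prime. It also shows that every set of secondaries modulo $p$ lifts to integral secondaries, so the correctness of the algorithm implies the existence of universal secondaries with no separate argument.

\end{document}
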